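\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.9in,top=1.06in,bottom=1.06in]{geometry}
\usepackage{etoolbox}
\usepackage[hidelinks]{hyperref}
\patchcmd{\thebibliography}{\section*{\refname}}{\section{\refname}}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\co}{\operatorname{co}}
\numberwithin{equation}{section}

\title{A complete intersection theorem in the $\ell_2$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
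\maketitle

\begin{abstract}
Let $1\le t<k$ and $n>2k-t$. We prove that every $t$-intersecting family of
$k$-subsets of $[n]$ with the largest codegree squared sum is a Frankl family,
and we determine which Frankl families are extremal. This extends the
Erd\H{o}s--Ko--Rado theorem in the $\ell_2$-norm from the range
$n\ge(t+1)(k-t+1)$ to all parameters. Frankl families are also the only
maximizers of the number of edges spanned in the Johnson graph and, when
$n\ge3k$, of the sum of the $p$th powers of the codegrees for every real $p>1$.
\end{abstract}

\noindent\textbf{Keywords.} Intersecting families, Codegree squared sum,
Johnson graph, Generating sets.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 05D05, 05C65.

\section{Introduction}

Let $\binom{[n]}k$ denote the collection of $k$-subsets of
$[n]=\{1,\ldots,n\}$. We call a family of sets \emph{$t$-intersecting} when any
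two of its members, not necessarily distinct, have at least $t$ common points.
If $n\le2k-t$, then $\binom{[n]}k$ itself is $t$-intersecting, and if $k=t$,
then a $t$-intersecting subfamily has at most one member. We therefore assume
that $t<k$ and $n>2k-t$. The \emph{Frankl families} are
\[
 \cA_r=\Bigl\{F\in\binom{[n]}k:|F\cap[t+2r]|\ge t+r\Bigr\},
 \qquad 0\le r\le k-t.
\]
They are all $t$-intersecting, and $\cA_0$ is known as the \emph{$t$-star}.

Erd\H{o}s, Ko and Rado~\cite{EKR61} showed that the $t$-star is a largest
$t$-intersecting family when $n$ is large. By results of Frankl~\cite{Frankl78}
and Wilson~\cite{Wilson84}, this holds exactly when $n\ge(t+1)(k-t+1)$. The
remaining values of $n$ are covered by the complete intersection theorem.

\begin{theorem}[Ahlswede--Khachatrian,~\cite{AK97}]\label{thm:AK}
Let $1\le t<k$ and $n>2k-t$. Every $t$-intersecting family
$\cF\subseteq\binom{[n]}k$ satisfies $|\cF|\le\max_{0\le r\le k-t}|\cA_r|$.
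\end{theorem}

The \emph{codegree} $d_\cF(E)$ of a $(k-1)$-set $E$ is the number of members of
$\cF$ that contain it. For real $p\ge1$, put
\[
 \co_p(\cF)=\sum_{E\in\binom{[n]}{k-1}}d_\cF(E)^p.
\]
Since $\co_1(\cF)=k|\cF|$, Theorem~\ref{thm:AK} concerns the $\ell_1$-norm of
the codegree vector. Balogh, Clemen and Lidick\'y~\cite{BCL22} initiated the
study of Tur\'an problems for the \emph{codegree squared sum} $\co_2$.
Brooks and Linz~\cite{BL23} used an inequality of Bey~\cite{Bey03} to maximize
$\co_2$ over $1$-intersecting families. They conjectured the following
extension, which Wu and Zhang proved.

\begin{theorem}[Wu--Zhang,~\cite{WZ25}]\label{thm:WZ}
Let $1\le t\le k$ and $n\ge(t+1)(k-t+1)$. Every $t$-intersecting family
$\cF\subseteq\binom{[n]}k$ satisfies
\[
 \co_2(\cF)\le\co_2(\cA_0)=\binom{n-t}{k-t}\bigl(t+(k-t)(n-k+1)\bigr).
\]
\end{theorem}

This leaves the range $2k-t<n<(t+1)(k-t+1)$, in which all the other Frankl
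families come into play. To our knowledge, the maximum of $\co_2$ in that range
has remained open. For the spectral radius, a different measure of the same
families, Cao, Lu and Zhang~\cite{CLZ26} recently treated the range in which
the $t$-star is optimal.

The problem has a second interpretation. Two sets of equal size are
\emph{adjacent} if they differ by the exchange of one point; on $\binom{[n]}k$
this defines the Johnson graph. If $e(\cF)$ denotes the number of adjacent pairs
in $\cF$, then
\[
 \co_2(\cF)=k|\cF|+2e(\cF).
\]
A family is $t$-intersecting exactly when its members are at distance at most
$k-t$ from each other in this graph. Maximizing $e(\cF)$ is thus the
edge-diametric problem for the Johnson graph. Ahlswede and
Khachatrian~\cite{AK00} solved the corresponding problem for the hypercube.

Our main theorem solves both problems for all parameters. They are the cases
$\alpha=k$ and $\alpha=0$ below.

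\begin{theorem}\label{thm:main}
Let $1\le t<k$, $n>2k-t$ and $\alpha\ge0$. If $\cF\subseteq\binom{[n]}k$ is
$t$-intersecting, then
\[
 \alpha|\cF|+2e(\cF)\le\max_{0\le r\le k-t}\bigl(\alpha|\cA_r|+2e(\cA_r)\bigr),
\]
and equality forces $\cF$ to be isomorphic to a Frankl family.

To identify the extremal indices, put $s=k-t$, $t'=n-2k+t$ and, for
$1\le q\le s$,
\[
\begin{aligned}
 \Xi(q)={}&\frac{(t-1)(\alpha+s(n-k))}{q}-\frac{(t'-1)(\alpha+sk)}{s+1-q}\\
 &+2(2q-s-1)+(t-t')(t+t'+1).
\end{aligned}
\]
If $t,t'\ge2$, then $\cA_r$ is extremal if and only if
$\Xi(r)\ge0\ge\Xi(r+1)$, where $\Xi(0)=+\infty$ and $\Xi(s+1)=-\infty$.
Otherwise the extremal indices are $r=0$ if $t=1<t'$, $r=s$ if $t'=1<t$, and
$r\in\{0,s\}$ if $t=t'=1$.
\end{theorem}

The same proof handles every exponent when $n$ is somewhat larger. As with
Theorem~\ref{thm:main}, we claim novelty only for $n<(t+1)(k-t+1)$.

\begin{theorem}\label{thm:powers}
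Let $1\le t<k$ and $n\ge3k$, and let $p>1$ be real. If
$\cF\subseteq\binom{[n]}k$ is $t$-intersecting, then
\[
 \co_p(\cF)\le\max_{0\le r\le k-t}\co_p(\cA_r),
\]
and equality forces $\cF$ to be isomorphic to a Frankl family.
\end{theorem}

A family of maximum size need not maximize $\co_2$.

\begin{example}
For $(n,k,t)=(11,5,2)$, the Frankl families give the following values.
\[
\begin{array}{c|cccc}
 r&0&1&2&3\\\hline
 |\cA_r|&84&91&81&56\\
 \co_2(\cA_r)&1932&1925&1635&1120
\end{array}
\]
The largest family is $\cA_1$, but by Theorem~\ref{thm:main} only the $2$-stars
maximize $\co_2$.
\end{example}

Our argument shares some features with the work of Gu and Wu~\cite{GW26} on sets of bounded size.
In the exchange arguments of Ahlswede and Khachatrian~\cite{AK97,AK99}, one
class of traces conflicts with itself. Gu and Wu split this class according to
a single point, and they use convexity to compare the outcome with the
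difference between two consecutive Frankl families. We make such a comparison
at the last point of a generating family, where the splitting itself goes back
to~\cite{AK97}. Our objective is not a sum of fixed weights, and the split
destroys adjacencies. The main step, Lemma~\ref{lem:compare}, shows that the
resulting loss is nevertheless bounded by the positive part of that difference.
These bounds then telescope. The proofs do not use Theorem~\ref{thm:AK} or
Theorem~\ref{thm:WZ}.

\section{Preliminaries}

Throughout, $1\le t<k$ and $n>2k-t$, and we write
\[
 s=k-t,\qquad t'=n-2k+t\ge1,\qquad H=n-k+1.
\]
Thus $H$ is the largest possible codegree. We abbreviate $S\cup\{v\}$ and
$S\setminus\{v\}$ to $S+v$ and $S-v$, and we put $x_+=\max\{x,0\}$.

For a function $\phi$ on the nonnegative integers with $\phi(0)=0$, let
\[
 \psi_i=\phi(i)-\phi(i-1),\qquad B_i=\frac{\phi(i)}i,\qquad
 A_h=\frac{\phi(H)-\phi(h)}{H-h}
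\]
for $i\ge1$ and $0\le h<H$. Call $\phi$ \emph{admissible} if
$0\le\psi_1<\psi_2<\cdots$ and $B_i/\psi_i$ is nonincreasing on the set of $i$
with $\psi_i>0$. Both $B_i$ and $A_h$ are averages of increments. Hence for
admissible $\phi$ the sequence $B_i$ is strictly increasing, $A_h\ge B_H$, and
$A_h\ge\psi_{h+1}$, the last inequality being strict when $h\le H-2$.

We need two examples. The function $x(x-1)+cx$ with $c\ge0$ is admissible,
because $\psi_i=2(i-1)+c$ and $B_i/\psi_i=\frac12+\frac c{2\psi_i}$. The
function $x^p$ with $p>1$ is admissible, because $\psi_i/B_i$ is the value at
$y=1/i$ of $(1-(1-y)^p)/y$, which decreases in $y$ by concavity of the
numerator.

Fix an admissible $\phi$, and define
\[
 \Phi(\cF)=\sum_{E\in\binom{[n]}{k-1}}\phi(d_\cF(E)),\qquad
 f(q)=\Phi(\cA_q),\qquad \Delta_q=f(q)-f(q-1).
\]
Adding sets to $\cF$ cannot decrease $\Phi(\cF)$. For
$\phi(x)=x(x-1)+\alpha x/k$, we have $\Phi(\cF)=\alpha|\cF|+2e(\cF)$.

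\subsection{Shifts}

For $i<j$, the \emph{$(i,j)$-shift} of a family replaces a member $F$ by
$F-j+i$ whenever $j\in F$, $i\notin F$ and $F-j+i$ is not already a member. A
family fixed by all shifts is \emph{shifted}. Shifting keeps a family
$t$-intersecting, and finitely many shifts make it
shifted~\cite{EKR61,Frankl87}.

\begin{lemma}\label{lem:shift}
Let $\cF'$ be the $(i,j)$-shift of $\cF\subseteq\binom{[n]}k$. Then
$\Phi(\cF')\ge\Phi(\cF)$. If equality holds and $\cF'$ is isomorphic to
$\cA_r$, then so is $\cF$.
\end{lemma}

\begin{proof}
Let $\cP$ consist of the $(k-1)$-sets $Y\subseteq[n]\setminus\{i,j\}$ with
$Y+i\in\cF$ and $Y+j\notin\cF$. Define $\cQ$ in the same way with $i$ and $j$
interchanged. The shift does not change the codegree of a set containing both
or neither of $i,j$. Now let $U$ be a $(k-2)$-set avoiding $i$ and $j$ that
lies in $x$ members of $\cP$ and $y$ members of $\cQ$. For some $c\ge0$, the
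codegrees of $U+i$ and $U+j$ change from $c+x$ and $c+y$ to $c+x+y$ and $c$.
By strict convexity, $\Phi(\cF')\ge\Phi(\cF)$, and equality implies that no
member of $\cP$ is adjacent to a member of $\cQ$.

Suppose that $\cF'=\{F\in\binom{[n]}k:|F\cap K|\ge t+r\}$ with $|K|=t+2r$. If
$\cP\cup\cQ$ is nonempty, then $i\in K$, $j\notin K$, and $\cP\cup\cQ$ consists
of all $(k-1)$-sets $Y\subseteq[n]\setminus\{i,j\}$ with $|Y\cap K|=t+r-1$.
This family is connected under adjacency. In the case of equality, one of
$\cP,\cQ$ is therefore empty. So $\cF$ is either $\cF'$ or its image under the
transposition of $i$ and $j$.
\end{proof}

\subsection{Generating sets}

We use the generating set method of~\cite{AK97} in the following form. For
$\cH\subseteq2^{[m]}$, let
\[
 \widehat\cH=\Bigl\{F\in\binom{[n]}k:F\cap[m]\in\cH\Bigr\}.
\]
A \emph{generating family on $[m]$} is a family $\cH\subseteq2^{[m]}$ that is
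$t$-intersecting, shifted, and closed under taking supersets in $[m]$. For
$t\le m\le2k-t$, let $\Omega(m)$ be the maximum of $\Phi(\widehat\cH)$ over all
$t$-intersecting $\cH\subseteq2^{[m]}$. A shift of $\cH$ induces the same shift
of $\widehat\cH$, and the upward closure of a shifted family is shifted. By
Lemma~\ref{lem:shift}, the maximum $\Omega(m)$ is therefore attained by a
generating family.

The next two lemmas are standard; see~\cite{Frankl87,AK97}.

\begin{lemma}\label{lem:start}
Every shifted $t$-intersecting family $\cF\subseteq\binom{[n]}k$ is contained
in $\widehat\cH$ for some generating family $\cH$ on $[2k-t]$.
\end{lemma}

\begin{proof}
Suppose that $F,F'\in\cF$ have fewer than $t$ common points in $[2k-t]$, and
choose such a pair with $|F\cap F'|$ minimal. They share a point $j>2k-t$.
Since $|F\cup F'|\le2k-t$, some $i\in[2k-t]$ lies in neither set. The pair
$F-j+i,F'$ contradicts minimality. Thus the traces of $\cF$ on $[2k-t]$ form a
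shifted $t$-intersecting family, and we take $\cH$ to be its upward closure.
\end{proof}

Let $t<m\le2k-t$, and let $\cH$ be a generating family on $[m]$. Put
\[
 \cH_0=\{S\subseteq[m-1]:S\in\cH\},\qquad
 \cB=\{S\subseteq[m-1]:S\notin\cH,\ S+m\in\cH\}.
\]
We call $\cB$ the \emph{boundary} of $\cH$, and we regard $\cH_0$ and $\cB$ as
families on $[m-1]$.

\begin{lemma}\label{lem:boundary}
\textup{(i)} If $S\in\cB$, then $S+v\in\cH_0$ for all $v\in[m-1]\setminus S$,
and $S-v\notin\cH_0\cup\cB$ for all $v\in S$.

\textup{(ii)} If $S,S'\in\cH_0\cup\cB$ and $|S\cap S'|<t$, then $S,S'\in\cB$,
$S\cup S'=[m-1]$, and $|S|+|S'|=m+t-2$.
\end{lemma}

\begin{proof}
For (i), the set $S+v$ is a shift of $S+m$. If $S-v$ belonged to
$\cH_0\cup\cB$, then upward closure or the first assertion would give
$S\in\cH_0$.

For (ii), both $S+m$ and $S'+m$ lie in $\cH$. Hence $|S\cap S'|=t-1$, and
neither $S$ nor $S'$ lies in $\cH$. If some $v\in[m-1]$ were outside
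$S\cup S'$, then the members $S+v$ and $S'+m$ of $\cH$ would share only $t-1$
points.
\end{proof}

\subsection{Exchanging boundary sets}\label{sec:exchange}

We keep $m$ and $\cH$ as above. Put $X=\{m,\ldots,n\}$ and $R=|X|=n-m+1$, and
divide the boundary into the \emph{classes}
\[
 \cB_j=\{S\in\cB:|S|=k-j\}.
\]
A set $S\in\cB_j$ contributes to $\widehat\cH$ the sets $S\cup Z$ with
$m\in Z\in\binom Xj$. If $\cI\subseteq\cB$, then
$\cF_\cI=\widehat{\cH_0\cup\cI}$ contains all the sets $S\cup Z$ with
$Z\in\binom Xj$ when $S\in\cI$, and none of them when $S\notin\cI$.

By Lemma~\ref{lem:boundary}(ii), members of $\cB_j$ and $\cB_{j'}$ can share
fewer than $t$ points only if
\begin{equation}\label{eq:partner}
 j+j'=R+1-t'.
\end{equation}
The case $j=j'$ occurs only when $m=t+2q$ for some $1\le q\le s$. For such $q$
we use the notation
\begin{equation}\label{eq:param}
\begin{gathered}
 b=t+q-1,\qquad J=s+1-q,\qquad M=m-1=b+q,\\
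 R=n-M=2J+t'-1,\qquad \theta=\frac qM,\qquad \pi=\frac JR.
\end{gathered}
\end{equation}
Note that $k=b+J$ and $0<J<R$. We call $\cB_J$ the \emph{middle class}. It is a
subfamily of $\binom{[M]}b$, and we say that it is \emph{full} if it equals
$\binom{[M]}b$.

Choose $\cI\subseteq\cB$ at random as follows. Let $\pi_j=j/R$ for
$0\le j\le R$, and let $\pi_j=0$ otherwise. For each pair $j\ne j'$ satisfying
\eqref{eq:partner}, we have $\pi_j+\pi_{j'}\le1$. Include all of $\cB_j$ with
probability $\pi_j$, all of $\cB_{j'}$ with probability $\pi_{j'}$, and never
both. If there is a middle class, choose $z\in[M]$ uniformly, and include the
members of $\cB_J$ that avoid $z$. Two such members do not cover $[M]$. By
Lemma~\ref{lem:boundary}(ii), the family $\cH_0\cup\cI$ is always
$t$-intersecting, so
\begin{equation}\label{eq:valid}
 \Phi(\cF_\cI)\le\Omega(m-1).
\end{equation}

For $T\subseteq[m-1]$, let $\delta_0(T)$ and $\delta_1(T)$ count the points
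$v\in[m-1]\setminus T$ with $T+v\in\cH_0$ and with $T+v\in\cH_0\cup\cB$,
respectively. When $m=t+2q$, put
\[
 \beta=\pi-\frac{q+1}M,\qquad
 \gamma=JA_q\Bigl(\frac{J-1}R-\theta\Bigr)+\pi\psi_{q+1},
\]
\[
 \lambda(T)=\beta\bigl(\phi(\delta_1)-\phi(\delta_0)\bigr)
            +\frac{(\delta_1-\delta_0)\psi_{\delta_1}}M,
\]
where $\delta_i=\delta_i(T)$, and
\begin{equation}\label{eq:loss}
 L=\binom RJ\Bigl(\gamma|\cB_J|+\sum_T\lambda(T)\Bigr).
\end{equation}
The sum runs over the $(b-1)$-sets $T$ contained in a member of $\cB_J$. These
sets satisfy
\begin{equation}\label{eq:count}
 0\le\delta_0<\delta_1\le q+1,\qquad \sum_T(\delta_1-\delta_0)=b|\cB_J|.
\end{equation}
When $m-t$ is odd, put $L=0$.

\begin{lemma}\label{lem:exchange}
We have $\Phi(\widehat\cH)-\mathbb E\,\Phi(\cF_\cI)\le L$. The inequality is
strict if some class $\cB_j$ with $0<j<R$, other than the middle class, is
nonempty.
\end{lemma}

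\begin{proof}
We measure both families against $\cF_\varnothing=\widehat{\cH_0}$. Write a
$(k-1)$-set as $E=T\cup Z$ with $T\subseteq[m-1]$ and $Z\subseteq X$. If
$T\in\cH_0$, then $E$ has codegree $H$ in all three families. Classes with
$j\le0$ or $j>R$ add no set to $\widehat\cH$ or to $\cF_\cI$. So fix
$1\le j\le R$. The class $\cB_j$ affects two kinds of sets $E$, and by
Lemma~\ref{lem:boundary}(i) no other class affects them.

\emph{Sets with $T\in\cB_j$.} Here $|Z|=j-1$. The codegree of $E$ in
$\cF_\varnothing$ is $h=m-1-|T|$, and $H-h=R-j+1$. In $\widehat\cH$, the
codegree is $H$ if $m\in Z$, and $h+1$ otherwise. Summed over $Z$, the increase
in $\Phi$ is
\begin{equation}\label{eq:star}
 \binom{R-1}{j-2}(H-h)A_h+\binom{R-1}{j-1}\psi_{h+1}
 =\pi_j\binom Rj\bigl((j-1)A_h+\psi_{h+1}\bigr).
\end{equation}
In $\cF_\cI$ there is no increase unless $T\in\cI$, in which case the increase
is
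\begin{equation}\label{eq:all}
 \binom R{j-1}(H-h)A_h=\binom Rj\,jA_h.
\end{equation}

\emph{Sets with $T=S-v$, where $v\in S\in\cB_j$.} Here $|Z|=j$ and
$T\notin\cH_0\cup\cB$. The codegree of $E$ in $\cF_\varnothing$ is $\delta_0$.
In $\widehat\cH$, it is $\delta_1$ if $m\in Z$, and $\delta_0$ otherwise. In
$\cF_\cI$, it is the number $\delta_\cI$ of points $v$ with
$T+v\in\cH_0\cup\cI$. Summed over $Z$, the two increases are
\begin{equation}\label{eq:shadow}
 \pi_j\binom Rj\bigl(\phi(\delta_1)-\phi(\delta_0)\bigr)
 \quad\text{and}\quad
 \binom Rj\bigl(\phi(\delta_\cI)-\phi(\delta_0)\bigr).
\end{equation}

Suppose that $\cB_j$ is not the middle class. The two quantities in
\eqref{eq:shadow} then have the same expectation. Also, $\pi_j$ times
\eqref{eq:all} exceeds \eqref{eq:star} by
$\pi_j\binom Rj(A_h-\psi_{h+1})$. This is nonnegative, and it is positive when
$j<R$.

For the middle class, $h=q$, and each member belongs to $\cI$ with probability
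$\theta$. Subtracting $\theta$ times \eqref{eq:all} from \eqref{eq:star} gives
$\binom RJ\gamma$. A set $T$ of the second kind misses $q+1$ points of $[M]$.
We have $\delta_\cI=\delta_0$ if $z\in T$, and $\delta_\cI=\delta_1-1$ for the
$\delta_1-\delta_0$ points $z$ with $T+z\in\cB$. For all other $z$, we have
$\delta_\cI=\delta_1$. Thus
\[
 \mathbb E\,\phi(\delta_\cI)-\phi(\delta_0)
 =\frac{q+1}M\bigl(\phi(\delta_1)-\phi(\delta_0)\bigr)
  -\frac{(\delta_1-\delta_0)\psi_{\delta_1}}M.
\]
The expected difference of the quantities in \eqref{eq:shadow} is therefore
$\binom RJ\lambda(T)$. In total, the middle class contributes exactly $L$.
\end{proof}

\subsection{Counting and comparing Frankl families}

Apply the exchange to $\cH=\{S\subseteq[t+2q]:|S|\ge t+q\}$. The boundary is
the full middle class, $\widehat\cH=\cA_q$, and $\cF_\cI$ is isomorphic to
$\cA_{q-1}$ for every $z$. Hence $L=\Delta_q$. Moreover, $\delta_0=0$ and
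$\delta_1=q+1$ for every $T$. Define
\[
 g(\delta)=\beta B_\delta+\frac{\psi_\delta}M,
 \qquad\text{so that}\qquad g(q+1)=\pi B_{q+1}-\theta B_q.
\]
Then \eqref{eq:loss} and \eqref{eq:count} give
\begin{equation}\label{eq:difference}
 \Delta_q=\binom Mq\binom RJD_q,\qquad
 D_q=\gamma+b\bigl(\pi B_{q+1}-\theta B_q\bigr).
\end{equation}

The next lemma compares an arbitrary middle class with this one.

\begin{lemma}\label{lem:compare}
Let $n\ge2k$ and $m=t+2q$ with $1\le q\le s$. Every generating family on $[m]$
satisfies $L\le(\Delta_q)_+$. Equality is possible only when the middle class
is empty or full.
\end{lemma}

\begin{proof}
First suppose that $\beta\ge0$. Then
\[
 \frac1M\le\pi-\theta=\frac{t-1}{2M}-\frac{t'-1}{2R}.
\]
Since $n\ge2k$ means that $t'\ge t$, this forces $R>M$. Hence
$\pi-\theta>1/R$, and so $\gamma>0$. Each $\lambda(T)$ is at most its value at
$(\delta_0,\delta_1)=(0,q+1)$, and that value is nonnegative. Therefore
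$L\le\Delta_q$, with strict inequality unless $|\cB_J|=\binom Mq$.

Now suppose that $\beta<0$. By strict convexity,
$\phi(\delta_1)-\phi(\delta_0)\ge(\delta_1-\delta_0)B_{\delta_1}$, with
equality only for $\delta_0=0$. Thus
\begin{equation}\label{eq:lambda}
 \lambda(T)\le(\delta_1-\delta_0)g(\delta_1),
 \quad\text{with equality only for }\delta_0=0.
\end{equation}
If $1\le\delta\le q$ and $g(\delta)>0$, then $\psi_\delta>0$, and admissibility
gives
\begin{equation}\label{eq:g}
 g(\delta)=\psi_\delta\Bigl(\frac1M+\beta\frac{B_\delta}{\psi_\delta}\Bigr)
 <\psi_{q+1}\Bigl(\frac1M+\beta\frac{B_{q+1}}{\psi_{q+1}}\Bigr)=g(q+1).
\end{equation}

If $g(q+1)\le0$, then every $\lambda(T)$ is nonpositive by \eqref{eq:lambda}
and \eqref{eq:g}. Also, $\pi B_{q+1}\le\theta B_q$ implies $\pi<\theta$, whence
$\gamma\le JA_q(\pi-\theta)<0$. So $L<0$ unless $\cB_J$ is empty.

If $g(q+1)>0$, then $g(\delta)<g(q+1)$ for all $1\le\delta\le q$. Using
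\eqref{eq:count}, we obtain
\[
 L\le\binom RJ|\cB_J|\bigl(\gamma+b\,g(q+1)\bigr)
  =\frac{|\cB_J|}{\binom Mq}\,\Delta_q\le(\Delta_q)_+.
\]
Equality requires $(\delta_0,\delta_1)=(0,q+1)$ for every $T$ in the sum. Then
every $b$-subset of $[M]$ adjacent to a member of $\cB_J$ lies in $\cB_J$.
Since $\binom{[M]}b$ is connected under adjacency, $\cB_J$ is empty or full.
\end{proof}

It remains to locate the sign changes of $\Delta_q$ for our two choices of
$\phi$.

\begin{lemma}\label{lem:quadratic}
Let $\phi(x)=x(x-1)+\alpha x/k$ with $\alpha\ge0$. Then
\[
 \Delta_q=\binom{M-1}{q-1}\binom{R-1}{J-1}\,\Xi(q)\qquad(1\le q\le s).
\]
If $t,t'\ge2$, then $\Xi$ is strictly decreasing. If $t=1<t'$, then $\Xi(q)<0$
for all $1\le q\le s$.
\end{lemma}

\begin{proof}
Put $\tau=t-1$, $\tau'=t'-1$ and $c=\alpha/k$. Then
\[
 M=\tau+2q,\qquad R=\tau'+2J,\qquad b=\tau+q,\qquad q+J=s+1.
\]
We have $B_i=i-1+c$, $A_q=R-J+2q+c$ and $A_q-\psi_{q+1}=R-J$. Substitution in
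\eqref{eq:difference} gives
\[
 D_q=(\pi-\theta)V+\theta b-\pi(R-J),\qquad
 V=\alpha+(q+J)^2+\tau q+\tau'J,
\]
that is,
\[
 MR\,D_q=(\tau J-\tau'q)V+q(\tau+q)(\tau'+2J)-J(\tau'+J)(\tau+2q).
\]
Let $Y=\alpha+sk$ and $Y'=\alpha+s(n-k)$. Since $k=q+J+\tau$ and
$n-k=q+J+\tau'$,
\[
 V=Y'+q+J+\tau'+(\tau-\tau')q=Y+q+J+\tau-(\tau-\tau')J.
\]
Use the first expression in $\tau JV$ and the second in $\tau'qV$. After
cancellation,
\[
 \frac{MR}{qJ}D_q
 =\frac{\tau Y'}q-\frac{\tau'Y}J+2(q-J)+(\tau-\tau')(\tau+\tau'+3)=\Xi(q).
\]
Together with \eqref{eq:difference}, this proves the formula.

If $\tau,\tau'\ge1$, then $Y,Y'\ge s(s+2)$. For $1\le q<s$, convexity of
$x^{-2}$ gives
\[
\begin{aligned}
 \Xi(q)-\Xi(q+1)&=\frac{\tau Y'}{q(q+1)}+\frac{\tau'Y}{J(J-1)}-4\\
 &>s(s+2)\Bigl(\frac1{(q+\frac12)^2}+\frac1{(J-\frac12)^2}\Bigr)-4
 \ge\frac{8s(s+2)}{(s+1)^2}-4>0.
\end{aligned}
\]
If $\tau=0$ and $\tau'\ge1$, then $Y\ge s(s+1)$, so
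\[
 \Xi(q)\le2q-\Bigl(\frac{s(s+1)}J+2J\Bigr)\le2s-2\sqrt{2s(s+1)}<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:power}
Let $n\ge3k$ and $\phi(x)=x^p$ with $p>1$. If $2\le q\le s$ and
$\Delta_{q-1}\le0$, then $\Delta_q<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:difference}, the inequality $(J-1)/R\ge\theta$ implies
$\Delta_q>0$. We apply this observation to $q-1$, for which $(M,J,R)$ becomes
$(M-2,J+1,R+2)$. The hypothesis then gives $J(M-2)<(q-1)(R+2)$. Hence the
number $Q=qR-JM$ satisfies
\begin{equation}\label{eq:Q}
 Q>R-2(q+J).
\end{equation}
We have $b\ge q\ge2$. From $n\ge3k=3(b+J)$, we also get
\begin{equation}\label{eq:RH}
 R\ge2b+3J-q,\qquad H>2(b+J).
\end{equation}
Rearranging \eqref{eq:difference} gives
\[
 \frac{D_q}\pi=b(B_{q+1}-B_q)-(A_q-\psi_{q+1})-\frac Q{JM}(bB_q+JA_q).
\]
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
 b(B_{q+1}-B_q)<\frac Q{JM}(bB_q+JA_q),
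\end{equation}
where $B_i=i^\sigma$ with $\sigma=p-1$.

\emph{Case 1: $\sigma\ge1$.} By convexity,
$B_{q+1}-B_q\le B_H/(H-q)\le A_q/(H-q)$. So \eqref{eq:goal} follows once we
show that $Q(H-q)>bM$. By \eqref{eq:RH},
\[
 Q\ge q(2b-q)+J(2q-b).
\]
If $b\le2q$, this gives $Q\ge qb\ge M$. If $b>2q$ and $J\le q$, it gives
$Q\ge qM$. In both situations we are done, because $H-q>b$. If $b>2q$ and
$J>q$, then \eqref{eq:Q} and \eqref{eq:RH} give $Q>2(b-q)>b$ and
$H-q>2b+q>M$.

\emph{Case 2: $0<\sigma<1$.} By concavity, the left side of \eqref{eq:goal} is
at most $\sigma bB_q/q$, which is less than $bB_q/2$. This settles the case
$2Q\ge JM$. Assume that $2Q<JM$, that is, $2qR<3JM$. By \eqref{eq:RH},
\begin{equation}\label{eq:small}
 3J(b-q)>2q(2b-q)>4q(b-q).
\end{equation}
Hence $b>q$ and $3J>4q$, so $\xi=H/q>14/3$. Since $\exp(y)\ge\exp(1)\,y$ for
all real $y$, we have $\xi^\sigma\ge\exp(1)\,\sigma\log\xi>4\sigma$. As
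$A_q\ge B_H=\xi^\sigma B_q$, it follows that
\[
 bB_q+JA_q\ge\sigma B_q(b+4J).
\]
It is now enough to show that $Qq(b+4J)>bJM$. By \eqref{eq:RH},
\eqref{eq:small} and $b>q$,
\[
\begin{aligned}
 2JR-(q+J)(b+4J)&\ge3Jb+2J^2-6qJ-qb\\
 &>2J^2-3qJ+q^2=(2J-q)(J-q)>0.
\end{aligned}
\]
Combining this with \eqref{eq:Q} gives $Q(b+4J)>R(b+4J)-4JR=bR$. In particular
$Q>0$, so $qR>JM$. Thus $Qq(b+4J)>bqR>bJM$.
\end{proof}

\section{Proof of the main results (Theorems~\ref{thm:main} and~\ref{thm:powers})}

Both theorems rest on the following statement.

\begin{proposition}\label{prop:general}
Let $n\ge2k$, and let $\phi$ be admissible. Suppose that $\Delta_{q-1}\le0$
implies $\Delta_q<0$ for $2\le q\le s$. Then every $t$-intersecting family
$\cF\subseteq\binom{[n]}k$ that maximizes $\Phi$ is isomorphic to a Frankl
family.
\end{proposition}

\begin{proof}
Put $f^*=\max_{0\le r\le s}f(r)$. By hypothesis,
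\[
 f^*=f(0)+\sum_{q=1}^s(\Delta_q)_+.
\]
Clearly $\Omega(t)=f(0)>0$. For $t<m\le2k-t$, inequality \eqref{eq:valid} and
Lemmas~\ref{lem:exchange} and~\ref{lem:compare} give
\[
 \Omega(m)\le
 \begin{cases}
  \Omega(m-1),&m-t\text{ odd},\\
  \Omega(m-1)+(\Delta_q)_+,&m=t+2q.
 \end{cases}
\]
Therefore
\begin{equation}\label{eq:telescope}
 \Omega(m)\le f(0)+\sum_{1\le q\le(m-t)/2}(\Delta_q)_+\le f^*.
\end{equation}
By Lemmas~\ref{lem:shift} and~\ref{lem:start}, the maximum of $\Phi$ over all
$t$-intersecting subfamilies of $\binom{[n]}k$ is $f^*$.

Next, let $\cH$ be a generating family on $[m]$ with
$\Phi(\widehat\cH)=f^*$. We show by induction on $m$ that $\widehat\cH$ is a
Frankl family. If $m=t$, then $\widehat\cH=\cA_0$. Let $m>t$. In view of
\eqref{eq:telescope} for $m-1$, equality must hold in
Lemma~\ref{lem:exchange}, and also in Lemma~\ref{lem:compare} if $m-t$ is even.
So every class $\cB_j$ with $0<j<R$ is empty, except possibly for a full middle
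class.

Suppose that there is a full middle class, with $m=t+2q$. By
Lemma~\ref{lem:boundary}(i), the family $\cH$ contains every subset of $[m]$ of
size at least $t+q$. Any smaller set meets one of these in fewer than $t$
points, so $\widehat\cH=\cA_q$. Otherwise
$\widehat\cH=\widehat{\cH_0\cup\cB_R}$, where $\cH_0\cup\cB_R$ is regarded as a
family on $[m-1]$. This family is shifted. It is also upward closed and
$t$-intersecting, by Lemma~\ref{lem:boundary} and because $\cB_R$ is not the
middle class. The induction hypothesis applies to it.

Finally, let $\cF$ be any $t$-intersecting family with $\Phi(\cF)=f^*$.
Repeated shifts turn it into a shifted family $\cF'$, and $\Phi$ stays equal to
$f^*$ at every step. By Lemma~\ref{lem:start} and the preceding argument,
$\cF'\subseteq\cA_r$ for some $r$ with $f(r)=f^*$. Every member of $\cA_r$ is
adjacent to another member, so it contains a $(k-1)$-set of codegree at least
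$2$. Since $\psi_i>0$ for $i\ge2$, every proper subfamily of $\cA_r$ has a
smaller value of $\Phi$. Thus $\cF'=\cA_r$. Undoing the shifts one at a time
with Lemma~\ref{lem:shift}, we find that $\cF$ is isomorphic to $\cA_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\phi(x)=x(x-1)+\alpha x/k$, so that $\Phi(\cF)=\alpha|\cF|+2e(\cF)$.
Replacing every set by its complement turns a $t$-intersecting family of
$k$-sets into a $t'$-intersecting family of $(n-k)$-sets. This operation
preserves $|\cF|$, $e(\cF)$ and $s$, and it interchanges $t$ and $t'$. It takes
$\cA_r$ to a copy of the Frankl family of index $s-r$, and it replaces $\Xi(q)$
by $-\Xi(s+1-q)$. We may therefore assume that $n\ge2k$, or equivalently that
$t'\ge t$.

If $t'\ge2$, then Lemma~\ref{lem:quadratic} verifies the hypothesis of
Proposition~\ref{prop:general}. The same lemma identifies the indices that
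maximize $f$.

The remaining case is $t=t'=1$, where $n=2k$. Put $N=\binom{2k}k$. An
intersecting family contains at most one set of each complementary pair, so
$|\cF|\le N/2$. The Johnson graph is now $k^2$-regular, and its second largest
eigenvalue is $k^2-2k$. The eigenspaces of these two eigenvalues together
consist of the functions $F\mapsto\sum_{i\in F}c_i$; see~\cite{BCN89}. Hence
\[
 2e(\cF)\le(k^2-2k)|\cF|+\frac{2k|\cF|^2}N,
\]
with equality exactly when the indicator function of $\cF$ has this form. As
$k\ge2$, the right side is strictly increasing in $|\cF|$. Both $\cA_0$ and
$\cA_{k-1}=\binom{[2k-1]}k$ have size $N/2$ and attain equality. So the
extremal families are the intersecting families of size $N/2$ whose indicator
function is $\sum_{i\in F}c_i$ for some real $c_1,\ldots,c_n$.

Exchanging one point shows that $c_i-c_j\in\{0,\pm1\}$ for all $i,j$. The
indicator is not constant, so the $c_i$ take exactly two values, which differ
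by $1$. If each value occurred at least twice, exchanging two points would
change the indicator by $2$. Hence one value occurs at a single point $i$. Then
$\cF$ consists either of all $k$-sets containing $i$ or of all $k$-sets
avoiding $i$, so it is isomorphic to $\cA_0$ or to $\cA_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The function $\phi(x)=x^p$ is admissible, and Lemma~\ref{lem:power} verifies
the hypothesis of Proposition~\ref{prop:general}.
\end{proof}

For real $p>1$ other than $2$, we have not settled the range $2k-t<n<3k$. When
$2k\le n<3k$, Proposition~\ref{prop:general} gives the conclusion whenever the
explicit numbers $D_q$ in \eqref{eq:difference} satisfy its sign condition.
That condition can fail: for $t=1$, $n=2k$, $k\ge3$ and $p=2$, the values
$\Xi(q)=2(2q-k)$ pass from negative to positive. When $n<2k$, our reduction by
complementation uses the identity $\co_2(\cF)=k|\cF|+2e(\cF)$, which is special
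to the exponent $2$.

\paragraph{Declaration of generative AI use.}
This paper was written by an AI system.

\end{document}
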